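\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=(\roman*),leftmargin=2em,topsep=0.3em,itemsep=0em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{convention*}{Convention}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\slack}{\operatorname{sl}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Pts}{\mathsf{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Step}[2]{\smallskip\noindent\textsc{Step}~#1. \emph{#2}}

\title{Connectivity of Triangulation Flip Graphs:\\ All Sizes, Special Position, and 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

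\begin{document}
\maketitle

\begin{abstract}
The \emph{edge flip graph} of a planar point set has the triangulations that use all points as its vertices. The \emph{bistellar flip graph} also admits triangulations that skip points. For $n$ points in general position, Wagner and Welzl proved that the vertex connectivity of the first graph equals its minimum degree $\delta$ once $n$ is large enough, and that the second graph is $(n-3)$-vertex connected. They asked whether the restrictions on size and position are needed.

We settle both questions. In general position, the edge flip graph is $\delta$-vertex connected for every $n$. With collinear points this remains true unless $\delta\in\{2,3\}$. In these two cases the connectivity is at least $\delta-1$, and this value occurs. The bistellar flip graph has vertex connectivity exactly $n-3$ for every planar configuration, with collinear and repeated points allowed.

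The last result is a special case of a theorem in 3-space: for $n$ points on the boundary of their convex hull, every component of the bistellar flip graph is $(n-4)$-vertex connected. The proof replaces the secondary cone of a triangulation, which may be degenerate, by a connected family of cones of at least the expected dimension.
\end{abstract}

\section{Introduction}

A flip is a smallest possible change of a triangulation, and flips turn the triangulations of a point set into a graph. In the plane this graph is connected, by Lawson's theorem \cite{L72}. From dimension $5$ on it can be disconnected, and dimensions $3$ and $4$ are undecided, see \cite{San06}. Wagner \& Welzl \cite{WW22} determined how many triangulations have to be deleted in order to disconnect the planar graphs. They assumed general position and, for their sharpest result, a large number of points. This paper treats all planar point sets and takes a step into 3-space.

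We begin with the definitions. The \emph{vertex connectivity} of a graph is the largest $k$ such that the graph has more than $k$ vertices and remains connected whenever fewer than $k$ of them are deleted. It never exceeds the minimum degree.

\begin{definition}[full triangulation, edge flip graph]
Let $P\subset\RR^2$ be finite and not contained in a line. $P$ is in \emph{general position} if no three of its points are collinear. An \emph{edge} is a segment that joins two points of $P$ and contains no third one. Points and edges are \emph{inner} if they do not lie in the boundary of $\conv P$. A \emph{full triangulation} is a maximal set of pairwise non-crossing edges.

An inner edge $e$ of a full triangulation $T$ is \emph{flippable} if its two triangles form a strictly convex quadrilateral. Exchanging $e$ for the other diagonal gives $T[e]$. The pairs $\{T,T[e]\}$, called \emph{flips}, are the edges of the \emph{edge flip graph} of $P$.
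\end{definition}

\begin{definition}[subdivision, bistellar flip graph]
A \emph{configuration} $A$ is a family of $n$ labelled points, not necessarily at distinct positions, that affinely spans $\RR^d$. A \emph{subdivision} $S$ of $A$ is a polyhedral complex with union $\conv A$, together with a set $\Pts S\subseteq A$ of \emph{used} points that has a member at each vertex of the complex. A \emph{cell} is a face of the complex with all the used points in it. A $k$-dimensional cell with $k+1+j$ points has \emph{corank} $j$. We say that $S'$ \emph{refines} $S$, written $S'\preceq S$, if the complex of $S'$ refines that of $S$ and $\Pts S'\subseteq\Pts S$.

A \emph{partial triangulation} is a subdivision whose cells all have corank $0$. A subdivision that is minimal among those that are not partial triangulations has exactly two proper refinements \cite[Sec.\,1.2]{San06}. These two are adjacent in the \emph{bistellar flip graph} of $A$.
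\end{definition}

These are the notions of \cite{LRS10}. For planar sets in general position they agree with those of \cite{WW22}. In the plane both graphs are connected, in any position (\cite{L72}, \cite[Sec.\,3.4.1]{LRS10}; two labels at one position are exchanged by a bistellar flip).

\subsection{Results -- full triangulations}

Let $\delta$ and $\kappa$ be the minimum degree and the vertex connectivity of the edge flip graph. In general position, Hurtado et al.\ \cite{HNU99} showed $\delta\ge\lceil\frac n2-2\rceil$. The best previous bounds on $\kappa$ are the following.

\begin{theorem}[\cite{WW22}]
Let $P$ be a set of $n\ge5$ points in general position, $h$ of them extreme. Then $\kappa\ge\max\{\lceil\frac n2-2\rceil,h-3\}$. There is a constant $n_0$ such that $\kappa=\delta$ whenever $n\ge n_0$.
\end{theorem}

Whether $n_0$ can be dispensed with is the first open problem of \cite{WW22}. We show that it can, and we determine for which $\delta$ general position matters.

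\begin{theorem}\label{t:Full}
Let $P$ be a finite planar point set, not contained in a line.
\begin{enumerate}
\item If $P$ is in general position, then $\kappa=\delta$.
\item In any position, $\kappa=\delta$ if $\delta\notin\{2,3\}$, and $\kappa\ge\delta-1$ otherwise.
\item There is a set of $8$ points with $\delta=2$ and $\kappa=1$, and a set of $9$ points with $\delta=3$ and $\kappa=2$.
\end{enumerate}
\end{theorem}

\subsection{Results -- partial triangulations}

De Loera et al.\ \cite{LSU99} proved that the bistellar flip graph of $n$ points in the plane has minimum degree $n-3$. Whether it is $(n-3)$-vertex connected is asked in \cite[Exercise\,3.23]{LRS10} and \cite[p.\,442]{LS17}. Wagner \& Welzl \cite{WW22} proved this in general position and left special position open.

\begin{theorem}\label{t:Part}
The bistellar flip graph of every configuration of $n\ge4$ points in the plane has vertex connectivity exactly $n-3$.
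\end{theorem}

We derive this from a result in 3-space. Its case of convex and general position was proposed as a problem in \cite{WW22}.

\begin{theorem}\label{t:Space}
Let $A$ be a configuration of $n\ge5$ points in $\RR^3$, none of them in the interior of $\conv A$. Then every component of the bistellar flip graph of $A$ is $(n-4)$-vertex connected.
\end{theorem}

We do not prove that there is only one component, see Sec.\,\ref{s:Discuss}.

\subsection{Context -- secondary polytope and flip deficiency}

The regular triangulations of $n$ points in $\RR^d$ are the vertices of the secondary polytope, of dimension $n-d-1$ \cite{GKZ94}. By Balinski's Theorem \cite{Bal61}, their flip graph is $(n-d-1)$-vertex connected. For $n\le d+3$ all subdivisions are regular (\cite{Lee91}, see \cite[Sec.\,5.5]{LRS10}). Hence \emph{the bistellar flip graph is an edge for $n=d+2$ and a cycle for $n=d+3$}. For $n=d+4$ it is $3$-vertex connected \cite{AS00}.

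For larger $n$ even the degrees can be too small. In \cite{LSU99} the degree bound $n-4$ is proved for convex position in $\RR^3$ without collinear triples. The same paper gives triangulations with fewer than $n-d-1$ flips in $\RR^3$ with one interior point, and in $\RR^4$ in convex position. So Thm.\,\ref{t:Space} admits neither an interior point nor a further dimension.

\subsection{Approach}

From \cite{WW22} we take the local point of view, the notions of locked edges, compatible flips and slack, and the absence of $4$-cycles of incompatible edges.

For full triangulations, call the number of flips compatible with a given flip its \emph{width}, and let $w$ be the least width. The link argument of \cite{WW22} gives $\kappa\ge w+1$. We prove $\kappa\ge\min\{\delta,2w\}$, using that non-crossing is a pairwise condition. (For a similar gain in graphs of flag complexes, see \cite{Ath11}.) Since $w\ge\delta-3$, only $w\le2$ then needs a geometric argument.

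For partial triangulations, recall that a triangulation is regular iff it carries a positive equilibrium stress, and that these stresses form its secondary cone modulo affine functions. We allow every equilibrium condition its own positive weights, as in Floater's version \cite{Flo03} of Tutte's embedding theorem. Then every triangulation has a positive solution, and the faces of the cone of solutions are still genuine subdivisions. We apply Balinski's Theorem to these cones and let the weights vary.

\subsection{Paper organization}

Sec.\,\ref{s:Graphs} holds two general lemmas. Thm.\,\ref{t:Full} is proved in Secs.\,\ref{s:Width} and \ref{s:Narrow}. Independently of these two sections, Thms.\,\ref{t:Part} and \ref{t:Space} are proved in Secs.\,\ref{s:Slack} and \ref{s:Cones}. Open problems follow in Sec.\,\ref{s:Discuss}.

\section{Graph Connectivity}\label{s:Graphs}

A \emph{separator} is a vertex set whose deletion disconnects the graph. If the vertex connectivity of a connected graph is below its minimum degree, then it is the size of a minimum separator.

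\begin{lemma}\label{l:MinSep}
Each vertex of a minimum separator $X$ of $G$ has a neighbor in every component of $G-X$.
\end{lemma}
\begin{proof}
Otherwise $X$ without this vertex would still be a separator.
\end{proof}

\begin{lemma}\label{l:Balinski}
A pointed polyhedral cone of dimension $k\ge3$ has at least $k$ facets. The graph with the facets as vertices and the ridges as edges stays connected if at most $k-2$ vertices and edges in total are deleted.
\end{lemma}
\begin{proof}
This is the graph of a $(k-1)$-polytope, the polar of a cross-section of the cone. By the theorems of Balinski and Menger, any two of its vertices are joined by $k-1$ internally disjoint paths.
\end{proof}

\section{Width and Separators for Full Triangulations}\label{s:Width}

\begin{convention*}
In Secs.\,\ref{s:Width} and \ref{s:Narrow}, triangulations are full and $G$ is the edge flip graph. General position is assumed only where stated.
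\end{convention*}

\subsection{Compatible edges}

\begin{definition}[locked, compatible, width]
Let $S$ be a triangulation, or a triangulation with one flippable edge removed. An inner edge of $S$ is \emph{locked at} its endpoint $p$ if the two adjacent angles at $p$ sum to at least $\pi$. It is \emph{unlocked} if it is locked at neither endpoint.

For $e$ flippable in $T$, the unlocked edges of $T-e$ are called \emph{compatible} with $e$. Their number is the \emph{width} of the flip $\{T,T[e]\}$.
\end{definition}

In a triangulation, unlocked means flippable. Two flippable edges $e,f$ are compatible iff they lie in no common triangle, or their three triangles form a strictly convex pentagon. The triangulations containing $T-e-f$ then induce a $4$- or $5$-cycle in $G$, an \emph{elementary cycle} \cite{LMW19}. In this case we also call the neighbors $T[e]$ and $T[f]$ of $T$ compatible. Flips and elementary cycles together are the \emph{faces} of $G$.

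\begin{lemma}\label{l:Faces}
\begin{enumerate}
\item If two distinct faces share two vertices, then they share exactly two, and these are adjacent.
\item Three pairwise intersecting faces have a common vertex.
\item \textup{(\cite{WW22})} Given distinct flippable edges $e,f$ of $T$, at most one further flippable edge is compatible with neither.
\end{enumerate}
\end{lemma}
\begin{proof}
All triangulations have the same number $N$ of edges. A face is the set of triangulations containing a fixed set $H$ of $N-1$ or $N-2$ edges.

(i) For distinct faces, $|H\cup H'|\ge N-1$.

(ii) If $H,H',H''$ have pairwise non-crossing unions, then $H\cup H'\cup H''$ is non-crossing, and it extends to a triangulation.

(iii) Such an edge is a side of both the quadrilateral of $e$ and that of $f$. Strictly convex quadrilaterals with disjoint interiors share at most one side. Otherwise $e=ab$ and $f=ac$ lie in a triangle $abc$. The other triangles at $e$ and $f$ have distinct third vertices, since flippable edges do not end in inner points of degree $3$. So $bc$ is the only common side.
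\end{proof}

\begin{definition}[extra side, pivot, apex]
Let $\{T,T'\}$ be a flip and let $Q$ be the quadrilateral of $S:=T\cap T'$. A side of $Q$ is \emph{extra for} $T$ if it is flippable in $T$ but locked in $S$, and likewise for $T'$. The \emph{pivot} of an extra side is the endpoint at which $S$ locks it. The \emph{apex} of an inner side of $Q$ is the third vertex of its triangle outside $Q$.
\end{definition}

At a corner of $Q$ that its diagonal avoids, $T$ has the same angles as $S$. So a side that is extra for $T$ has a unique pivot, this pivot lies on the diagonal of $T$, and the side is not flippable in $T'$. Edges of $S$ that are not sides of $Q$ have the same status in $S$, $T$ and $T'$. This gives:

\begin{observation}\label{o:Degree}
If $\{T,T'\}$ has width $w$, then $\deg T$ is $w+1$ plus the number of sides extra for $T$. Hence $\deg T+\deg T'\le 2w+6$ and $\delta\le w+3$.
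\end{observation}

\subsection{The Separator Lemma}

\begin{lemma}[Separator Lemma]\label{l:Separator}
If every flip has width at least $w$, then $\kappa\ge\min\{\delta,2w\}$.
\end{lemma}
\begin{proof}
Suppose $X$ is a minimum separator, of size $m<\min\{\delta,2w\}$. Color $X$ black, one component of $G-X$ red, and the rest blue. Every black vertex has red and blue neighbors (Lemma~\ref{l:MinSep}).

A \emph{gate} of a black vertex $T$ is either a flip from $T$ to another black vertex, or an elementary cycle on which $T$ lies between a red and a blue vertex. Every gate contains a black vertex other than $T$. By Lemma~\ref{l:Faces}(i), no such vertex lies on two gates of $T$. Let $W(T)$ be the set of these vertices.

\Step{1}{$|W(T)|\ge w$.}
Fix a red neighbor $U$ of $T$. Suppose first that $U$ is incompatible with two blue neighbors. By Lemma~\ref{l:Faces}(iii), every other red neighbor is compatible with one of these two. So each neighbor compatible with $U$, whatever its color, accounts for a gate of its own. Otherwise $U$ is compatible with all blue neighbors except possibly one, $V$. Then each neighbor compatible with $V$ accounts for a gate of its own: a black one by itself, a red one with $V$, and a blue one with $U$.

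\Step{2}{No two vertices of a minimum separator are adjacent.}
Let $T,T'\in X$ be adjacent, and suppose $T''\in W(T)\cap W(T')$. The gate of $T$ through $T''$ misses $T'$, and the gate of $T'$ through $T''$ misses $T$. Together with $\{T,T'\}$, these faces violate Lemma~\ref{l:Faces}(ii). So $W(T)$ and $W(T')$ are disjoint and $m\ge2w$, a contradiction.

\smallskip
Hence every gate is a cycle with exactly two black vertices, and it is a gate of both. Call these two \emph{partners}. The partners of $T$ correspond bijectively to the compatible red--blue pairs among its neighbors.

\Step{3}{If two partners $T_1,T_2$ of $T$ are partners of each other, then the gates of $T$ through $T_1$ and $T_2$ share a vertex adjacent to all of $T,T_1,T_2$.}
The three gates involved have a common vertex, which cannot be black. Apply Lemma~\ref{l:Faces}(i) to each pair of them.

\Step{4}{Every black $T$ has at least two neighbors of either color.}
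Suppose $V$ is the only blue neighbor of $T$; the red case is the same. As $\deg V>m$, there is another blue vertex. So $X-T+V$ is also a minimum separator, and by Step~2, $T$ is the only black neighbor of $V$. All gates of $T$ contain $V$, so any two of them share just $T$ and $V$. By Step~3, $T$ and a partner $T_1$ of $T$ have no common partner. Again $m\ge|W(T)|+|W(T_1)|\ge2w$.

\Step{5}{Conclusion.}
Let $T$ have $\rho\ge2$ red and $\beta\ge2$ blue neighbors, so that $\rho+\beta\ge\delta>m$. Let $\Gamma$ be the bipartite graph of compatible red--blue pairs. By Lemma~\ref{l:Faces}(iii), any two vertices on one side of $\Gamma$ are together adjacent to all but at most one vertex of the other side. In particular, each side has at most one isolated vertex. Count the edges at two red vertices, including the isolated one if it exists, and then those at the remaining red vertices:
\begin{equation}\label{eq:Partners}
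|W(T)|\ge(\beta-1)+(\rho-2)\ge m-2 .
\end{equation}
So each black vertex is a partner of all other black vertices with at most one exception. By Step~3, disjoint edges of $\Gamma$ give vertices that are not partners. Thus $\Gamma$ has no three disjoint edges, and by K\H{o}nig's Theorem two vertices cover all its edges.

Suppose $\rho,\beta\ge3$. Then these two vertices lie on the same side, and that side has exactly one more vertex, which is isolated. It is compatible with at most two neighbors of $T$, so $w\le2$ and $m\le3$. But \eqref{eq:Partners} gives $m\ge|W(T)|+1\ge4$.

So one side has two vertices, say $\beta=2$. Each of them has degree at least $w-1$ in $\Gamma$, whence $|W(T)|\ge2w-2\ge m-1$. As $T$ was arbitrary, any two black vertices are partners, and $\Gamma$ has no two disjoint edges. Also $w\le|W(T)|\le m-1\le2w-2$, so $w\ge2$. Both blue vertices therefore have neighbors in $\Gamma$, necessarily one and the same red vertex. The other red vertices are isolated, so $\rho=2$. The isolated one is compatible with at most one neighbor of $T$, contradicting $w\ge2$.
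\end{proof}

\section{Min-Degree Bound for Full Triangulations}\label{s:Narrow}

It remains to study flips of width at most $2$. Throughout, $\{T,T'\}$ is a flip with $S=T\cap T'$ and $Q=abcd$, where $ac\in T$ and $bd\in T'$. Degrees of points refer to $S$ unless stated otherwise.

\subsection{Unlocked edges at pivots}

Call a point \emph{flat} if it is inner, has degree $4$, and lies on the segment between two of its neighbors. It then locks the edges to the other two. Call a neighbor $q$ of an inner point $p$ in a triangulation \emph{exposed} if it is a vertex of the convex hull of all neighbors of $p$.

\begin{observation}\label{o:Lock}
\begin{enumerate}
\item A point that locks two non-consecutive edges is flat. So a non-flat point of degree at least $4$ locks at most two edges. An inner point of degree $3$ locks all its edges. A boundary point that locks an edge has no other inner edge, and in general position there is no such point.
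\item If $q$ is an exposed neighbor of $p$, then $pq$ is not locked at $q$. There are at least three exposed neighbors, and there is one in every open half-plane with $p$ on its boundary.
\item If $bc$ is extra with pivot $b$, its apex lies strictly on $c$'s side of the line $bd$ and strictly on $b$'s side of the line $ac$. Distinct extra sides have distinct apexes.
\end{enumerate}
\end{observation}
\begin{proof}
For (i), add up the angles around the point. For (ii), both triangles at $pq$ lie in the convex hull of the neighbors, and $p$ is interior to that hull. For (iii), let $u$ be the apex. At $b$, the angle from $a$ via $c$ to $u$ is at least $\pi$, while that from $d$ via $c$ to $u$ is less than $\pi$. So $u=b+\alpha(b-a)+\alpha'(b-d)$ with $\alpha>0$ and $\alpha'\ge0$. Thus every extra side has its apex in its own quadrant of the lines $ac$ and $bd$.
\end{proof}

\begin{lemma}[Pivot Lemma]\label{l:Pivot}
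A pivot that is an inner point, has degree at least $4$, and is not flat is incident to an unlocked edge of $S$.
\end{lemma}
\begin{proof}
Let $b$ be the pivot of $bc$, with apex $u$. We choose an exposed neighbor $p\ne d$ of $b$ in $T'$. Then $bp$ is not locked at $p$, in $T'$ and hence in $S$. If $ba$ is locked at $b$, choose $p$ in a half-plane that misses $Q$; as $b$ locks only two edges, it does not lock $bp$. Otherwise choose $p$ on $a$'s side of the line $bd$. Then $p\notin\{c,u\}$, so $bp$ is either $ba$ or not consecutive with $bc$. Again $b$ does not lock it.
\end{proof}

\subsection{General position}

\begin{lemma}\label{l:TwoSided}
Let $P$ be in general position, and suppose both $T$ and $T'$ have extra sides. Then the width is at least $1$. If at least three sides are extra, it is at least $2$.
\end{lemma}
\begin{proof}
All pivots are inner and not flat, and two of them are adjacent, say $a$ and $b$. If both had degree $3$, then $ab$ would be locked at both ends, and $da$, $bc$ would be extra sides with the same apex. So Lemma~\ref{l:Pivot} applies to one of them.

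Now let $s$ be a side such that the other three are extra. Since apexes of extra sides are distinct, a pivot of degree $3$ is an endpoint of $s$, and there is at most one. Lemma~\ref{l:Pivot} gives unlocked edges at all other pivots. Two of these edges coincide only if they equal $s$, and then no pivot has degree $3$. So three pivots yield at least two unlocked edges. If $a$ and $b$ are the only pivots, then $s=cd$, and they yield one each.
\end{proof}

\begin{corollary}\label{c:General}
In general position, all flips have width at least $1$ if $\delta\ge2$, and at least $2$ if $\delta\ge3$.
\end{corollary}
\begin{proof}
The first claim follows from Obs.\,\ref{o:Degree} and Lemma~\ref{l:TwoSided}. Let $\delta\ge3$ and suppose there are flips of width $1$. By the same two statements, each endpoint of such a flip has exactly one extra side, and so has degree $3$.

Lift $P$ to the paraboloid $z=x^2+y^2$. Among the endpoints of flips of width $1$, choose $T$ with the largest volume below its lifted surface. Let $e$ give a flip of width $1$ at $T$, and let $f$ be its side extra for $T$. As $\deg T=3$ and $e,f$ are incompatible, flipping $f$ has width $1$ as well. So neither flip increases the volume. This means that the far vertices of the triangles beyond $e$ and $f$ lie in the closed circumdisk of the triangle containing both. The common endpoint of $e$ and $f$ is on the boundary of this disk, so the three triangles have total angle less than $\pi$ there. Hence $e$ and $f$ are compatible, a contradiction.
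\end{proof}

\subsection{Arbitrary position}

\begin{lemma}\label{l:Special}
In any position, a flip of width $w\le\delta-3$ has $w\ge3$.
\end{lemma}
\begin{proof}
By Obs.\,\ref{o:Degree}, $\deg T=\deg T'=\delta$, and each of $T,T'$ has two extra sides. There are at least three pivots, since two would have to be opposite corners. Every pivot is incident to two inner edges and to two distinct apexes, so it is an inner point of degree at least $4$. We find three unlocked edges in $S$.

\Step{1}{Every side has an endpoint that is not an inner point of degree $4$, such that the edge from it to the apex is locked at the apex.}
Let $bc$ have pivot $b$ and apex $u$, and let $x$ be the apex of $ab$. Flipping $bc$ in $T'$ locks $bd$ at $b$. The degree in $G$ cannot drop, so some edge becomes flippable. This is a side of the quadrilateral $bucd$ that was locked at $u$ or $d$, because the flip enlarges the angles at $b$ and $c$. The extra side $cd$ is not locked at $d$ in $T'$. So the edge is $ub$ or $uc$, and it was locked at $u$.

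If $c$ is inner of degree $4$, it has degree $3$ after the flip and locks $uc$. If $b$ has degree $4$, its neighbors after the flip are $a,d,u,x$. Since $x$ is on $a$'s side of the line $bd$, it then locks $ub$. This proves the claim. In particular, flat pivots are not adjacent.

\Step{2}{If $b$ is a flat pivot, some unlocked edge avoids $a$, $c$ and $d$.}
Let $a,c,u,x$ be the neighbors of $b$, with $u$ and $x$ as above. By symmetry let $b$ lie on $au$, so that $b$ is the pivot of $bc$. Put $u_{-1}=a$, $u_0=b$, $u_1=u$. Continue with points $u_2,\dots,u_j$ on the same line as long as possible, subject to $u_i$ having exactly the neighbors $u_{i-1},c,u_{i+1},x$ for $0\le i<j$. Let $v=u_j$.

Starting from $T_0=T'$, flip $u_0c,u_1c,\dots,u_{j-1}c$ in turn, obtaining $T_1,\dots,T_j$. We check inductively that $\deg T_i=\delta$ and that $u_ic$ is flippable in $T_i$. For $i<j$, flipping $u_ic$ locks $du_i$ at $u_i$. Afterwards $u_iu_{i+1}$ is also locked at $u_i$, because $dx$ meets the line $ab$ on $a$'s side of $b$. As in Step~1, only $u_{i+1}c$ can make up for the loss, and it must have been locked at $u_{i+1}$.

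So $vc$ is locked at $v$ in $S$ and flippable in $T_j$. In particular $v$ is inner. Let $vcv'$ be the triangle at $vc$ that does not contain $u_{j-1}$. Then $v'$ is strictly on $c$'s side of the line $dv$, while $a,u_{j-1},x$ are strictly on the other side. So $v$ has degree at least $4$.

If $v$ is not flat, Obs.\,\ref{o:Lock}(i),(ii) give an unlocked edge at $v$. It avoids $a$ since $b\in av$, it avoids $c$ since $vc$ is locked, and it avoids $d$ since $vd$ crosses $u_{j-1}c$.

If $v$ is flat, then $v\in cx$ by the maximality of $j$, and $a,b,v,v'$ are distinct neighbors of $x$. By Step~1, $xa$ is locked at $x$, so $x$ is inner. If $x$ were flat, it would lie on $bv'$. But $v'\in v+\cone(v-b,v-d)$ is on $c$'s side of the line $bd$, and $x$ is on $a$'s side. So there is an unlocked edge at $x$. It avoids $a$ and $c$. It also avoids $d$: as $xc$ does not cross the extra side $ab$, the segment $xd$ does.

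\Step{3}{Counting.}
Lemma~\ref{l:Pivot} gives an unlocked edge at each non-flat pivot. These edges are distinct, since no side of $Q$ is unlocked. So if there are two non-flat pivots, any third pivot supplies a third edge, by Lemma~\ref{l:Pivot} or Step~2.

Otherwise we may assume that the pivots are $a,b,d$, with $b$ and $d$ flat. Then $a$ is the pivot of $ab$ and $ad$. So $b$ does not lock $ba$, which forces $b\in au$, and $cx$ crosses $ab$. Hence in Step~2 the point $v$ is not flat and does not lock $vu_{j-1}$. Let $p$ be an exposed neighbor of $v$ on $a$'s side of the line $dv$. Then $p\notin\{c,v'\}$, so $vp$ is unlocked.

Likewise $d$ yields an unlocked edge with an endpoint on the line $ad$ beyond $d$. This endpoint is on the side of the line $dv$ opposite to $a$, so the edge differs from $vp$. Both edges avoid $a$, where the third one is found.
\end{proof}

\subsection{Proof of Thm.\,\ref{t:Full}}

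\begin{proof}
For $\delta\le1$, connectedness gives $\kappa=\delta$. Let $\delta\ge2$ and let $w$ be the least width of a flip. If $w\ge3$, then $\delta\le w+3\le2w$. If $w\le2$, then $\delta\le w+2$ by Lemma~\ref{l:Special}. So $\delta\ge4$ implies $\delta\le2w$, and $\delta=3$ implies $w\ge1$. Now the Separator Lemma and connectedness give (ii). In general position, Cor.\,\ref{c:General} yields $\delta\le2w$ also for $\delta\in\{2,3\}$, which gives (i).

For (iii), take
\[
a=(0,0),\ b=(1,0),\ u=(2,0),\ y=(-1,0),\ d=(0,1),\ z=(0,2),\ x=(0,-1),\ c=(2,2).
\]
The crossings are as follows. Each of $ca,cx,cy$ crosses each of $bd,bz,ud,uz$. Further, $cx$ crosses $ab$, and $cy$ crosses $ad$. Finally, the diagonals of the convex pentagon $buczd$ cross as usual.

A triangulation with none of $ca,cx,cy$ contains $ab,ad,bd$ and triangulates the pentagon. These triangulations form a $5$-cycle. Every other triangulation contains $ca,cb,cd$, one of $ab,cx$, and one of $ad,cy$. These form a $4$-cycle. A flip between the two cycles must exchange $bd$ and $ca$, and there is exactly one such flip. So $\delta=2$ and $\kappa=1$.

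Now add $y'=(-2,0)$. Since $d\in y'c$, the new edges join $y'$ to $x,y,d,z$. The only new crossing is that of $y'd$ with $yz$. The flip graph becomes the Cartesian product of the previous one with an edge, so $\delta=3$ and $\kappa=2$.
\end{proof}

\section{Partial Subdivisions -- Coarsenings and Slack}\label{s:Slack}

\begin{convention*}
In Secs.\,\ref{s:Slack} and \ref{s:Cones}, triangulations are partial, and $A\subset\RR^3$ has no point in the interior of $\conv A$. A face is \emph{interior} if it is not contained in the boundary of $\conv A$.
\end{convention*}

For a subdivision $S$, let $G(S)$ be the graph on the triangulations that refine $S$, whose edges are the bistellar flips given by subdivisions that refine $S$. For the trivial subdivision, with the single 3-cell $A$, this is the whole bistellar flip graph.

\subsection{Coarsenings of a triangulation}

Fix a triangulation $T$. Its \emph{elements} are its interior triangles and the points it does not use. For $S\succeq T$, let $Z(S)$ consist of the triangles of $T$ that meet the interior of a 3-cell of $S$, and of the points in $\Pts S\setminus\Pts T$. Sets of this form are called \emph{closed}. The map $S\mapsto Z(S)$ is an isomorphism from the coarsenings of $T$ to the closed sets, ordered by inclusion. We write $S_Z$ for the subdivision belonging to $Z$.

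Project along an interior edge $\eps$ of $T$. Each triangle $f\supset\eps$ becomes a ray, with a direction vector $u_{f\eps}\in\RR^2$. A family of vectors is \emph{balanced} if some linear combination with all coefficients positive is zero. The empty family is balanced.

\begin{theorem}[Reading {\cite[Thm.\,1.1]{Rea12}}]\label{t:Reading}
A set $Z$ of elements is closed iff for every interior edge $\eps$ of $T$ the vectors $u_{f\eps}$ with $f\notin Z$ are balanced.
\end{theorem}

Reading's theorem, applied to $T$, says that deleting a set of interior triangles gives a polyhedral complex iff it gives a fan around every edge. At boundary edges this is automatic, and at interior edges it is the condition stated. Unused points can be added freely.

For a triangulation $T'\ne T$, let $D(T')$ consist of the triangles of $T$ that meet the interior of a tetrahedron of $T'$, and of the points in $\Pts T'\setminus\Pts T$. For closed $Z$, directly from the definitions,
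\begin{equation}\label{eq:D}
T'\preceq S_Z\iff D(T')\subseteq Z .
\end{equation}
In particular $D(T')\ne\emptyset$.

\subsection{Slack}

Let $v_C$ denote the number of vertices of a polytope $C$.

\begin{definition}[slack]
Let $b(S)$ be $|\Pts S|$ minus the number of vertices of the complex of $S$. The \emph{slack} of $S$ is
\[
\slack S:=b(S)+\sum_C(v_C-4)-\sum_F(v_F-3),
\]
where $C$ ranges over the 3-cells and $F$ over the interior 2-cells of $S$.
\end{definition}

The trivial subdivision has slack $n-4$. The next lemma extends a count from \cite{LSU99}.

\begin{lemma}\label{l:Count}
Let $T\preceq S$ and $Z=Z(S)$. For an interior edge $\eps$ of $T$, let $L_\eps$ be the span of the $u_{f\eps}$ with $f\notin Z$. Then $|Z|-\sum_\eps(2-\dim L_\eps)=\slack S$.
\end{lemma}
\begin{proof}
The term $2-\dim L_\eps$ is $2$, $1$ or $0$ according as $\eps$ passes through a 3-cell, a 2-cell or an edge of $S$. Let $m_C$ be the number of vertices of $T$ in a cell $C$.

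If $C$ is a 3-cell, these vertices all lie on its boundary. Suppose $T$ has $f_1$ edges, $f_2$ triangles and $f_3$ tetrahedra that meet the interior of $C$. Then $f_3-f_2+f_1=1$ and $4f_3=2f_2+(2m_C-4)$, so $f_2-2f_1=m_C-4$. An interior 2-cell $F$ also has no vertex in its relative interior, so $m_F-3$ edges of $T$ pass through it. The left-hand side of the claim is therefore
\[
|\Pts S|-|\Pts T|+\sum_C(m_C-4)-\sum_F(m_F-3).
\]
A vertex of $T$ that is not a vertex of $S$ lies in the relative interior of a boundary edge or boundary 2-cell of $S$. So, for some $j\ge1$, it lies in $j$ of the 3-cells and $j-1$ of the interior 2-cells. It contributes $1$ to the difference of the two sums, and the claim follows.
\end{proof}

\begin{lemma}[Small Slack]\label{l:Small}
If $S$ is not a triangulation and $\slack S\le2$, then $G(S)$ is a cycle or the graph of a cube of positive dimension.
\end{lemma}
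\begin{proof}
Suppose first that all cells have corank at most $1$. A cell of corank $1$ is an iterated pyramid over its unique circuit, which is a face of it. A circuit has three subdivisions, the trivial one and two triangulations. The refinements of $S$ arise by choosing one of the three independently for each circuit that occurs. So $G(S)$ is a cube.

Now let $C$ be a 3-cell of corank at least $2$. For a 3-cell $D\ne C$, put
\[
\ex D:=v_D-4-\sum_F\theta_F(v_F-3),
\]
where $F$ ranges over the interior facets of $D$, with $\theta_F=1$ if $F$ is a facet of $C$ and $\theta_F=\frac12$ otherwise. Then
\begin{equation}\label{eq:Excess}
\slack S=b(S)+(v_C-4)+\sum_{D\ne C}\ex D .
\end{equation}
If $D$ has $e$ edges, Euler's formula gives
\begin{equation}\label{eq:Euler}
\sum_{F\text{ facet of }D}(v_F-3)=3v_D-6-e\le\tfrac32v_D-6 .
\end{equation}
If $D$ shares no facet with $C$, it follows that $\ex D\ge v_D/4-1\ge0$. Suppose $D$ shares the facet $F$ with $C$. There are $v_F$ edges in $F$, at least $v_F$ edges leave $F$, and the vertices off $F$ induce a connected graph. So $e\ge v_D+v_F-1$. The other facets then contribute at most $2(v_D-v_F-1)$ to \eqref{eq:Euler}, and again $\ex D\ge0$.

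The corank of $C$ is at most $b(S)+v_C-4$. By \eqref{eq:Excess} it equals $2$, and equality holds throughout. So the used points outside $C$ are distinct vertices of the complex, and $\ex D=0$ for all $D\ne C$. Identity \eqref{eq:Excess} and the bound $\ex D\ge0$ hold with any 3-cell in place of $C$, so every 3-cell has at most $6$ vertices.

A 3-cell that shares no facet with $C$ is thus a tetrahedron. Suppose $D$ shares $F$ with $C$ and is not a pyramid over $F$. Its other interior facets satisfy $\sum(v_{F'}-3)=2(v_D-v_F-1)\ge2$. By \eqref{eq:Euler}, this forces $v_D=6$, $v_F=4$ and $e=9$. So $D$ is a combinatorial triangular prism whose three quadrilaterals are interior.

We exclude such prisms. A 3-cell across one of the two other quadrilaterals of $D$ is not a tetrahedron, so it shares a facet with $C$. It is not a pyramid over that facet, so it is a prism of the same kind. Hence $C$ has three quadrilaterals and is a prism by \eqref{eq:Euler}. We get four prisms, any two of which share a quadrilateral. Any three of them share an edge that is lateral in all three, and these four edges are pairwise disjoint. The eight triangles of the prisms then form two disjoint tetrahedral surfaces, each with one vertex on each of the four edges. These surfaces make up the boundary of the union of the prisms, which has connected interior. So one tetrahedron lies inside the other, and $A$ has interior points, a contradiction.

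Thus every other 3-cell, with its used points, is an iterated pyramid over its possibly empty common face with $C$. Every subdivision of $C$ therefore extends uniquely to a refinement of $S$. So $G(S)$ is the bistellar flip graph of a configuration of corank $2$, which is a cycle.
\end{proof}

\section{$(n-3)$- and $(n-4)$-Connectivity for Partial Triangulations}\label{s:Cones}

\subsection{Weighted cones}

Let $T\preceq S$ and $Z=Z(S)$. For a triangle $f\in Z$ and an interior edge $\eps\subset f$, let $\bar u_{f\eps}$ be the image of $u_{f\eps}$ in $\RR^2/L_\eps$. The vectors that span $L_\eps$ are balanced, so each vector of $L_\eps$ is a positive combination of them. Hence Thm.\,\ref{t:Reading} takes the following form: $Z'\subseteq Z$ is closed iff for each $\eps$ the vectors $\bar u_{f\eps}$ with $f\in Z\setminus Z'$ are balanced.

\begin{definition}[weighting, feasible]
A \emph{weighting} $\lambda$ assigns a number $\lambda_{f\eps}>0$ to each such pair $(f,\eps)$. Put
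\[
K_\lambda:=\Bigl\{x\in\RR^Z\;\Big|\;\sum_{f\in Z,\,f\supset\eps}\lambda_{f\eps}\,x_f\,\bar u_{f\eps}=0\text{ for all interior edges }\eps\Bigr\}.
\]
We call $\lambda$ \emph{feasible} if $K_\lambda$ contains a vector with all coordinates positive. Let $\Lambda$ be the set of weightings for which $K_\lambda$ contains the all-ones vector $\mathbf 1$.
\end{definition}

The \emph{zero set} of a vector is the set of its vanishing coordinates. The zero set of a face of a cone is the set of coordinates that vanish on the whole face.

\begin{observation}\label{o:Cone}
\begin{enumerate}
\item $\dim K_\lambda\ge\slack S$, and $\Lambda$ is nonempty and convex.
\item The zero set of a nonnegative vector in $K_\lambda$ is closed.
\item Let $K\subseteq K_\lambda$ be a subspace of dimension $k\ge3$. Let $x\in K$ be nonnegative with zero set $Z_0$, and suppose all of $K$ vanishes on $Z_0$. Then $K\cap\RR^Z_{\ge0}$ is a pointed $k$-dimensional cone. The zero sets of its facets lie strictly between $Z_0$ and $Z$, and any two of them intersect in $Z_0$.
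\end{enumerate}
\end{observation}
\begin{proof}
(i) follows from Lemma~\ref{l:Count} and from the fact that $\emptyset$ is closed. (ii) is the criterion above. In (iii), the cone contains a neighborhood of $x$ in $K$, and a coordinate that vanishes on two facets vanishes on all of $K$.
\end{proof}

\subsection{The neighbors of a triangulation}

\begin{lemma}[Neighborhood Lemma]\label{l:Neighbors}
Let the triangulation $T$ be a proper refinement of $S$, and let $s=\slack S$.
\begin{enumerate}
\item $T$ has neighbors in $G(S)$, and they all lie in one component of $G(S)-T$.
\item If $s\ge3$, then $T$ has at least $s$ neighbors in $G(S)$. For every set $Y$ of at most $s-2$ triangulations other than $T$, those neighbors that are not in $Y$ lie in one component of $G(S)-T-Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the size of $Z=Z(S)$. For $s\le2$ the claim follows from Lemma~\ref{l:Small}. Let $s\ge3$. It suffices to prove (ii), and we may use (i) for $S_{Z'}$ whenever $Z'$ is closed and $\emptyset\ne Z'\subsetneq Z$.

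For $\lambda\in\Lambda$, the facets of $K_\lambda\cap\RR^Z_{\ge0}$ give at least $s$ pairwise disjoint sets $Z'$ of this kind. Each yields a neighbor $T'$ of $T$ with $\emptyset\ne D(T')\subseteq Z'$. These neighbors are distinct, which proves the degree bound.

Refer to the components of $G(S)-T-Y$ as \emph{colors}. A closed set $Z'$ with $\emptyset\ne Z'\subsetneq Z$ is \emph{clean} if it contains no $D(T')$ with $T'\in Y$. By \eqref{eq:D}, $G(S_{Z'})$ then avoids $Y$. By induction, the neighbors of $T$ in $G(S_{Z'})$ share a color, the \emph{color of} $Z'$. A nonempty closed subset of a clean set is clean and has the same color.

\Step{1}{For feasible $\lambda$, some nonnegative vector in $K_\lambda$ has a clean zero set, and all such zero sets have the same color, the color of $\lambda$.}
Consider the cone $K_\lambda\cap\RR^Z_{\ge0}$, of dimension at least $s$, and let $T'\in Y$. The face on which $D(T')$ vanishes is proper. If it is a facet, then $T'$ keeps only this facet and its ridges from having a clean zero set. Otherwise $T'$ affects no facet and at most one ridge. By Lemma~\ref{l:Balinski}, facets with clean zero sets exist, and they are connected through ridges with clean zero sets. So they all have one color. Any clean zero set of a nonnegative vector contains the zero set of a facet, and so has this color too.

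\Step{2}{Let weightings $\lambda^i$ converge to a weighting $\lambda$, and let positive vectors $x^i\in K_{\lambda^i}$ converge to $x$, with zero set $Z_0$. If $Z_0=\emptyset$, then infinitely many $\lambda^i$ have the color of $\lambda$. If $Z_0$ is clean, then infinitely many have the color of $Z_0$.}
Choose $s$-dimensional subspaces $K^i\subseteq K_{\lambda^i}$ with $x^i\in K^i$. After passing to a subsequence, they converge to an $s$-dimensional subspace $K\subseteq K_\lambda$ with $x\in K$. We find a clean set $Z'$ of the asserted color, and a vector $y\in K$ that is positive outside $Z'$ and has a negative coordinate.

If some $z\in K$ has a nonzero coordinate in $Z_0$, take $Z'=Z_0$ and $y=x\pm\eta z$ with small $\eta>0$. Otherwise Obs.\,\ref{o:Cone}(iii) applies to $K$. No $D(T')$ with $T'\in Y$ lies in $Z_0$, so each lies in the zero set of at most one facet. There are at least $s$ facets, so one has a clean zero set $Z'\supsetneq Z_0$. It has the asserted color in both cases. Take $x'$ in the relative interior of this facet, and $y=x'+\eta(x'-x)$ with small $\eta>0$.

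Choose $y^i\in K^i$ converging to $y$. For large $i$, also $y^i$ is positive outside $Z'$ and has a negative coordinate. Move from $x^i$ towards $y^i$ until a coordinate first vanishes. This gives a nonnegative vector in $K_{\lambda^i}$ whose zero set is a nonempty subset of $Z'$. So $\lambda^i$ has the color of $Z'$.

\Step{3}{All feasible weightings have the same color.}
By Step~2 with $x^i=\mathbf 1$, the color is locally constant on $\Lambda$. It is constant because $\Lambda$ is convex. If $x\in K_\lambda$ is positive, then the weighting $(\lambda_{f\eps}x_f)$ lies in $\Lambda$. Its space arises from $K_\lambda$ by a positive scaling of the coordinates, so it has the same zero sets and the same color.

\Step{4}{Every neighbor $T'\notin Y$ of $T$ has this color.}
Let $S_{Z_0}$ be the subdivision whose proper refinements are $T$ and $T'$. We have $Z_0\ne Z$, since $T$ has at least three neighbors in $G(S)$. So $Z_0$ is clean, and its color is that of $T'$.

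As $Z_0$ is closed, there are numbers $\mu_{f\eps}\ge0$, zero exactly for $f\in Z_0$, with $\sum_f\mu_{f\eps}\bar u_{f\eps}=0$ for all $\eps$. Fix $\lambda\in\Lambda$. For $\eta>0$, let $x^\eta$ be $\eta$ on $Z_0$ and $1$ on $Z\setminus Z_0$, and put
\[
\lambda^\eta_{f\eps}:=\frac{\mu_{f\eps}+\eta\lambda_{f\eps}}{x^\eta_f}.
\]
Then $x^\eta\in K_{\lambda^\eta}$. As $\eta\to0$, the number $\lambda^\eta_{f\eps}$ tends to $\lambda_{f\eps}$ for $f\in Z_0$, and to $\mu_{f\eps}$ otherwise. So the limit is a weighting, and $x^\eta$ tends to a vector with zero set $Z_0$. By Step~2, some feasible weighting has the color of $T'$. With Step~3, this proves (ii).
\end{proof}

\subsection{Proof of Thm.\,\ref{t:Space}}

\begin{proof}
For $n=5$ and $n=6$, the graph is an edge and a cycle, respectively. For $n\ge7$, apply Lemma~\ref{l:Neighbors}(ii) to the trivial subdivision, with $s=n-4$. All degrees are at least $s$. Suppose a component has a minimum separator $X$ with $|X|\le s-1$. Take $T\in X$ and $Y=X-T$. The neighbors of $T$ outside $X$ are connected to each other outside $X$, contradicting Lemma~\ref{l:MinSep}.
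\end{proof}

\subsection{Proof of Thm.\,\ref{t:Part}}

\begin{proof}
Place the configuration in a plane in $\RR^3$ and add one point off this plane. The resulting $n+1$ points lie on the boundary of a pyramid. Their subdivisions are exactly the cones over the planar subdivisions, so the two bistellar flip graphs are isomorphic. The planar one is connected, hence $(n-3)$-vertex connected by Thm.\,\ref{t:Space}.

For the upper bound, take a triangulation that uses just one point at each of the $h$ corners of the convex hull. Its minimal proper coarsenings remove one of the $h-3$ diagonals or add one of the $n-h$ unused points. So it has degree $n-3$.
\end{proof}

\section{Discussion and Open Problems}\label{s:Discuss}

\subsection{Connectedness in 3-space}

The planar questions are answered in full, but the spatial one only component by component. By Thm.\,\ref{t:Space}, the bistellar flip graph of points in convex position in $\RR^3$ is $(n-4)$-vertex connected as soon as it is connected. We were not able to decide whether it always is. Connectedness is asserted in \cite{Bes01}, but later work lists it as open \cite{WW22}, and we do not rely on it. It is known for $n\le7$ \cite{AS00}, and for $n=8$ in general position \cite{Kho26}. Our weightings belong to one triangulation at a time. A global argument along these lines would have to transport them across flips.

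\subsection{The exceptional sets}

Which planar sets have an edge flip graph with $\kappa<\delta$? By the proof of Thm.\,\ref{t:Full}, such a set has collinear points, $\delta\in\{2,3\}$, and a flip of width $\delta-2$. These conditions may be restrictive enough to allow a complete list.

\end{document}
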